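\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathbf s}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{\Large\bf A complete classification of one-sided FKPP travelling waves for fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $[0,1]$-valued solutions of the one-sided FKPP travelling wave equation of a homogeneous fragmentation process. No monotonicity, smoothness or behaviour at infinity is imposed. There are two critical speeds $c_*<c^*\le\infty$: the equation has one solution for $c\le c_*$, two for $c_*<c<c^*$, and a one-parameter family for $c\ge c^*$. This strengthens an existence and uniqueness theorem of Knobloch, removes its assumptions on the dislocation measure, and extends to spectrally negative branching L\'evy processes. For fragmentations we also study the smoothness, the decay and the global stability of the monotone wave.
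\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{e.wave}
cf'(x)+\int\Big(\prod_{n}f(x+\ln s_n)-f(x)\Big)\nu(\dd\s)=0,\qquad x>0,
\end{equation}
for functions $f:[-\infty,\infty)\to[0,1]$ that equal $1$ on $[-\infty,0)$. Here $\nu$ is the dislocation measure of a homogeneous fragmentation process and $c>0$ is the wave speed. Knobloch \cite{Kn} introduced \eqref{e.wave} as the one-sided Fisher--Kolmogorov--Petrovskii--Piscounov (FKPP) travelling wave equation of the fragmentation. He considered monotone functions that tend to $0$ at infinity and are continuous with locally bounded Dini derivatives on $(0,\infty)$. Under two conditions on $\nu$ he proved that this class contains exactly one solution if $c$ exceeds a critical speed, and none otherwise. The solution is the extinction probability $\varphi$ of a killed fragmentation.

We drop the conditions on $\nu$ and on $f$ and describe the set of all solutions. It is natural to guess that $1$ and $\varphi$ are always the only ones. This turns out to be true precisely below a second critical speed, which may be finite or infinite. For instance, let each block split at rate $1$ at a uniformly chosen point. Then \eqref{e.wave} has only the constant solution for $c\le3-2\sqrt2$, exactly two solutions for $3-2\sqrt2<c<3+2\sqrt2$, and a continuum of solutions for $c\ge3+2\sqrt2$. At every speed, each solution other than $\varphi$ tends to $1$ at infinity.

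Section~\ref{s.frag} describes the killed processes and Section~\ref{s.main} contains the main results, which Section~\ref{s.mot} compares with earlier work. In Section~\ref{s.strip} we solve the equation on a bounded interval, and in Section~\ref{s.class} we deduce the classification. The last two sections deal with analytic properties of the solutions and with convergence to $\varphi$.

Throughout, $\ln0:=-\infty$, empty products equal $1$, and a term $s_n^\theta$ is read as $0$ if $s_n=0$, for every $\theta\in\R$. We write $*$ for convolution, $\delta$ for the Dirac mass at $0$, $\widehat h(\theta)=\int e^{-\theta x}h(x)\,\dd x$ for the Laplace transform, and $f'_\pm$ for one-sided derivatives.

\section{Fragmentation processes with killing}\label{s.frag}

Let $\mathcal S$ be the set of sequences $\s=(s_n)_{n\ge1}$ with $1\ge s_1\ge s_2\ge\dots\ge0$, and let $\#\s$ be the number of positive terms. Let $\nu$ be a measure on $\mathcal S\setminus\{(1,0,0,\dots)\}$. We always assume $\nu(s_2>0)>0$, since otherwise nothing splits and \eqref{e.wave} is linear. We speak of the \emph{fragmentation case} if
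\[
\sum_ns_n\le1\quad\nu\text{-a.e.},\qquad\int(1-s_1)\,\nu(\dd\s)<\infty,\qquad c>0.
\]
The first two conditions characterise the dislocation measures of homogeneous fragmentations \cite{Be01}. Erosion only shifts $c$, so we ignore it. We call $\nu$ \emph{conservative} if $\sum_ns_n=1$ $\nu$-a.e. We call it \emph{non-lattice} if there is no $h>0$ such that, $\nu$-a.e., all finite $\ln s_n$ lie in $h\mathbb Z$.

The classification holds in a wider setting. We allow a Gaussian coefficient $\sigma\ge0$, which is zero in the fragmentation case, a speed $c\in\R$, and any $\nu$ such that
\begin{equation}\label{e.int}
\int\Big((1-s_1)^2+\sum_{n\ge2}s_n^r\Big)\nu(\dd\s)<\infty\qquad\text{for some }r>0.
\end{equation}
Set $\iota:=0$ if $\int(1-s_1)\,\nu(\dd\s)<\infty$ and $\iota:=1$ otherwise. Let $X$ be the L\'evy process with Laplace exponent
\[
\psi(\theta):=c\theta+\frac{\sigma^2\theta^2}2+\int\big(s_1^\theta-1+\iota\theta(1-s_1)\big)\nu(\dd\s)\in(-\infty,\infty],\qquad\theta\in\R.
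\]
It jumps by $\ln s_1$ at each atom $(t,\s)$ of a Poisson point process with intensity $\dd t\,\nu(\dd\s)$. A jump to $-\infty$ means killing, after which $e^{\theta X_t}:=0$. As is usual for spectrally negative processes, we assume that the paths of $X$ before killing are not monotone. In the fragmentation case this assumption and \eqref{e.int} hold automatically.

Under $\PP_x$ one particle starts at $x$ and moves as $X$. At each atom $(t,\s)$ it gives birth to particles at the positions $X_{t-}+\ln s_n$ with $n\ge2$ and $s_n>0$. These evolve independently by the same rules. The result is a branching L\'evy process without positive jumps in the sense of \cite{BM}, a class that includes branching Brownian motion and the compensated fragmentations of \cite{Be16}. In the fragmentation case the positions at time $t$ are the logarithms of the block sizes, shifted by $x+ct$.

We now kill every particle that enters, or is born in, $(-\infty,0)$. Let $\zeta$ be the extinction time and set
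\[
\varphi(x):=\PP_x(\zeta<\infty),\qquad w:=1-\varphi.
\]
By translation, $\varphi$ is nonincreasing.

Let $M$ be the intensity measure under $\nu$ of the finite points $-\ln s_n$, $n\ge2$, so that $\widehat M(\theta)=\int\sum_{n\ge2}s_n^\theta\,\nu(\dd\s)$. Define
\[
\kappa(\theta):=\psi(\theta)+\widehat M(\theta),\qquad\Phi(p):=c(1+p)-\kappa(1+p)\in[-\infty,\infty).
\]
The function $\kappa$ is convex and lower semicontinuous on $\R$. The function $\Phi$ does not depend on $c$, and in the fragmentation case $\Phi(p)=\int(1-\sum_ns_n^{1+p})\,\nu(\dd\s)$. If $\Phi(-1)=\int(1-\#\s)\,\nu(\dd\s)$ is negative, the two critical speeds are
\[
c_*:=\sup_{p>-1}\frac{\Phi(p)}{1+p},\qquad c^*:=\inf_{p<-1}\frac{\Phi(p)}{1+p}.
\]
In this case we also set $q:=0$ if $\nu(s_2>0)=\infty$, and otherwise let $q$ be the unique root in $[0,1)$ of the Galton--Watson equation $\int(q^{\#\s}-q)\,\nu(\dd\s)=0$. Note that $q=0$ whenever $\nu(s_1=0)=0$. If $\Phi(-1)\ge0$, we put $c_*:=c^*:=\infty$.

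Let $\tau_y$ be the time at which $X$ first hits the point $y$, and $\tau^-$ the time at which it first enters $[-\infty,0)$. We need the following facts about scale functions.

\begin{proposition}[Theorems 8.1 and 8.7 and Lemma 8.6 of \cite{Ky}]\label{p.W}
There is a function $W$ that vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$, and satisfies $\widehat W=1/\psi$ for large arguments. We have $W(0)>0$ if and only if $X$ has bounded variation. For $y>0$, $x\in[0,y]$ and locally bounded measurable $h$ vanishing on $(-\infty,0)$,
\[
\PP_x(\tau_y<\tau^-)=\frac{W(x)}{W(y)},\qquad
\E_x\int_0^{\tau_y\wedge\tau^-}h(X_t)\,\dd t=\frac{W(x)}{W(y)}(W*h)(y)-(W*h)(x).
\]
\end{proposition}

By direct computation, these statements also hold for a positive drift with killing.

\section{The one-sided FKPP equation}\label{s.main}

\subsection{Set-up}

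For a measurable $f:[-\infty,\infty)\to[0,1]$ that equals $1$ on $[-\infty,0)$ we always write $v:=1-f$. In the fragmentation case $Lf(x)$ denotes the integral in \eqref{e.wave}. In the general setting one adds $\frac12\sigma^2f''(x)$ to the left-hand side of \eqref{e.wave} and $\iota(1-s_1)f'(x)$ to the integrand.

To make sense of the equation without any regularity, we separate its linear part. The generator of $X$ is convolution with a distribution $A$, supported in $[0,\infty)$, with $\widehat A=\psi$. This distribution is the sum of a compactly supported distribution and a finite measure, and $A*W=\delta$. Put
\[
Nv(x):=\int f(x+\ln s_1)\Big(1-\prod_{n\ge2}f(x+\ln s_n)\Big)\nu(\dd\s).
\]
Then $0\le Nv(x)\le(M*v)(x)\le\widehat M(r)e^{rx}$, and the travelling wave equation reads
\begin{equation}\label{e.weak}
A*v+Nv=0.
\end{equation}

\begin{definition}
We call $f$ a \emph{solution} if \eqref{e.weak} holds in the sense of distributions on $(0,\infty)$. If $\sigma>0$, we also require $f(0+)=1$.
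\end{definition}

By Lemma~\ref{l.volt} below, every solution agrees almost everywhere with a function that is continuous on $[0,\infty)$. We always take this version. The waves considered in \cite{Kn} are locally Lipschitz on $(0,\infty)$, so by Fubini's theorem they are solutions in our sense. Merely requiring \eqref{e.wave} at the points of differentiability would be too weak, since it would admit every discontinuous translate $\varphi(\cdot-a)$, $a>0$.

\subsection{Main results}

Our main result holds in the general setting of Section~\ref{s.frag}.

\begin{theorem}\label{t.class}
\leavevmode
\begin{enumerate}
\item[(i)] If $c\le c_*$, then $f\equiv1$ is the only solution, and $\varphi\equiv1$.
\item[(ii)] If $c_*<c<c^*$, then there are exactly two solutions, namely $1$ and $\varphi$.
\item[(iii)] If $c\ge c^*$, then for each $x_0>0$ the map $f\mapsto f(x_0)$ is a bijection from the set of solutions onto $[\varphi(x_0),1]$. Every solution other than $1$ and $\varphi$ satisfies
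\[
\lim_{x\to\infty}f(x)=1\qquad\text{and}\qquad\lim_{x\to\infty}\frac{1-f(x+z)}{1-f(x)}=e^{\theta^*z}\quad(z>0),
\]
where $\theta^*<0$ is the largest zero of $\kappa$.
\end{enumerate}
In cases (ii) and (iii), $\varphi$ is a solution, $\varphi<1$ on $(0,\infty)$ and $\lim_{x\to\infty}\varphi(x)=q$.
\end{theorem}

Existence and uniqueness of the one-sided wave follow under the weakest possible condition at infinity.

\begin{corollary}\label{c.unique}
A solution with $\liminf_{x\to\infty}f(x)<1$ exists if and only if $c>c_*$. It is then unique and equal to $\varphi$. In particular, it is automatically monotone.
\end{corollary}

\begin{remark}
In \cite{Kn} it is assumed that $\nu(s_2=0)=0$ and that $(1+p)\Phi'(p)>\Phi(p)$ for some $p>-1$ in the interior of the domain of $\Phi$. Then $q=0$, and $c_*$ is the speed denoted there by $c_{\bar p}$. Hence Corollary~\ref{c.unique} and Theorem~\ref{t.reg} below contain Theorem~3 of \cite{Kn}. The second assumption fails, for example, if $\nu$ is the Dirac mass at $s_n=\varepsilon(n\ln^3(n+1))^{-2}$ with $\varepsilon$ small.

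In the fragmentation case with $\nu(s_2=0)=0$ we have $0<c_*<c^*\le\infty$. Moreover, $c^*$ is finite if and only if $\int\sum_ns_n^{-\varepsilon}\,\nu(\dd\s)<\infty$ for some $\varepsilon>0$, so case (iii) never occurs if $\nu$ is infinite. For the uniform splitting of the introduction, $\Phi(p)=p/(p+2)$ for $p>-2$. This gives $c_*=3-2\sqrt2$ and $c^*=3+2\sqrt2$.
\end{remark}

The remaining results concern the fragmentation case. The first gives the exact regularity of solutions.

\begin{theorem}\label{t.reg}
In the fragmentation case, let $f\not\equiv1$ be a solution. Then $0<f<1$ on $[0,\infty)$. On $(0,\infty)$ the function $f$ is locally Lipschitz, has one-sided derivatives everywhere and satisfies $cf'_++Lf=0$. It is differentiable at $x>0$ if and only if
\begin{equation}\label{e.atom}
\nu(s_n=e^{-x}\text{ for some }n)=0.
\end{equation}
It is continuously differentiable on $(0,\infty)$ if and only if \eqref{e.atom} holds for all $x>0$.
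\end{theorem}

This corrects Theorem~2 of \cite{Kn}, which asserts continuous differentiability without condition \eqref{e.atom}. If every block splits into two halves, then $\varphi'$ jumps at $\ln2$. The argument in \cite{Kn} uses the continuity of $Lf$, which can fail because $f$ jumps at $0$. Our proofs do not rely on the results of \cite{Kn}.

Next we describe how fast the wave decays.

\begin{theorem}\label{t.tail}
In the fragmentation case, let $c>c_*$ and suppose that $\#\s\le n_0$ $\nu$-a.e.\ for some integer $n_0$. Then
\[
\lim_{x\to\infty}\frac1x\ln\ln\frac1{\varphi(x)}=\beta:=\inf\Big\{b>0:\nu\Big(\sum_ns_n^b<1\Big)>0\Big\}\in[0,1].
\]
If $\nu$ is conservative, then $-e^{-x}\ln\varphi(x)$ stays between two positive constants for $x\ge0$. If $\nu$ is also non-lattice, there is $\gamma\in(0,\infty)$ such that
\[
\varphi(x)=\exp\big(-(\gamma+o(1))e^x\big)\qquad\text{as }x\to\infty.
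\]
\end{theorem}

Finally, $c^*$ is also the threshold for global stability. For measurable $g:[0,\infty)\to[0,1]$ set
\[
u_g(t,x):=\E_x\prod_ig(X_i(t)),
\]
where the $X_i(t)$ are the positions of the particles alive at time $t$. This is McKean's representation \cite{Mc} of the one-sided FKPP evolution with initial value $g$, viewed in the moving frame; see also Section~5 of \cite{Kn}.

\begin{theorem}\label{t.conv}
In the fragmentation case, let $\nu$ be non-lattice. If $c<c^*$, then $u_g(t,x)\to\varphi(x)$ as $t\to\infty$ for all $x\ge0$ and every $g$ that is bounded away from $1$ on some nonempty open interval. If $c\ge c^*$, this fails, because every solution $f$ satisfies $u_f(t,\cdot)=f$ on $[0,\infty)$.
\end{theorem}

\section{Motivation -- The classical equation and related results}\label{s.mot}

Let $\sigma=1$ and let $\nu$ be the Dirac mass at $(1,1,0,\dots)$. The particle system is then a branching Brownian motion and the equation is
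\[
\tfrac12f''+cf'+f^2-f=0,\qquad f(0)=1,
\]
with $c_*=-\sqrt2$ and $c^*=\sqrt2$. Harris, Harris and Kyprianou \cite{HHK} proved probabilistically that a solution vanishing at infinity exists exactly for $c>-\sqrt2$, that it is unique, and that it decays exponentially. The three cases of Theorem~\ref{t.class} correspond to the regimes A, B and C of Berestycki, Brunet, Harris and Mi\l o\'s \cite{BBHM}. These authors also observe that in regime C a related half-line problem has infinitely many solutions tending to $1$. In the Brownian case the solutions can be read off from the phase plane, a tool that is not available for \eqref{e.wave}.

For fragmentations, two-sided waves were studied by Berestycki, Harris and Kyprianou \cite{BHK}. The survival criterion for the killed process is due to Knobloch and Kyprianou \cite{KK}, under the assumptions of \cite{Kn}. Similar criteria are known for branching random walks \cite{BLSW} and for L\'evy processes with local dyadic branching \cite{GJ,Pr}. The critical speed $c_*$ is therefore the familiar one. We derive the criterion afresh because we need it without extra assumptions.

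Our method combines three known ideas. The first is Neveu's observation \cite{Ne} that the numbers of particles stopped at successive levels form a Galton--Watson process; see also \cite{Ma}. The second is the use of scale functions, as in \cite{Kn,Pr}. The third is the comparison of solutions through their ratio, which is classical for concave operators \cite{Kr}. We shall see that the three cases of Theorem~\ref{t.class} occur according as the mean of Neveu's process is at most $1$, infinite, or in $(1,\infty)$. The absence of positive jumps is essential for this approach.

\section{The equation on a bounded interval}\label{s.strip}

In this section we express a solution on $[0,y]$ in terms of its value at $y$. For $x,z>0$ put $\rho(x,z):=\PP_x(\tau_z<\tau^-)$. By translation, $\rho(y+1,y)\ge\rho(2,1)$ for $y\ge1$.

We claim that $\rho(x,z)>0$. For $x\le z$ this follows from Proposition~\ref{p.W}, and for $\sigma>0$ it is clear. Otherwise let $-j<0$ lie in the support of the L\'evy measure and choose $n$ with $nj+z/2>x$. With positive probability $X$ reaches $nj+z/2$ before $\tau^-$ and then makes $n$ jumps close to $-j$, in so short a time that it lands in $(0,z)$ before $\tau^-$. From there it can reach $z$.

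\begin{lemma}\label{l.volt}
Let $f$ be a solution. Then $A*v+Nv=a\delta$ on $\R$ for some constant $a$ and, after modification on a null set,
\begin{equation}\label{e.volt}
v=aW-W*Nv.
\end{equation}
In particular, $v$ is continuous on $[0,\infty)$. Moreover,
\begin{equation}\label{e.harnack}
v(x)\ge\rho(x,z)v(z)\qquad\text{for all }x,z>0,
\end{equation}
so either $v\equiv0$ or $v>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The distribution $A*v+Nv$ is supported in $\{0\}$. Hence its Laplace transform $\psi\widehat v+\widehat{Nv}$ is a polynomial. Let $\theta\to\infty$. Then $\widehat{Nv}(\theta)\to0$. If $\sigma=0$, then $\psi(\theta)=o(\theta^2)$ and $\widehat v(\theta)\le1/\theta$. If $\sigma>0$, then $\psi(\theta)=O(\theta^2)$, and $\widehat v(\theta)=o(1/\theta)$ because $v(0+)=0$. In both cases the polynomial is $o(\theta)$, so it is a constant $a$.

Convolution with $W$ gives \eqref{e.volt} almost everywhere. The right-hand side is continuous on $[0,\infty)$. By Fubini's theorem, modifying $v$ on a null set changes $Nv$ only on a null set, so \eqref{e.volt} holds everywhere for the continuous version.

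For $y>\max(x,z)$, Proposition~\ref{p.W} turns \eqref{e.volt} into
\[
v(x)=v(y)\PP_x(\tau_y<\tau^-)+\E_x\int_0^{\tau_y\wedge\tau^-}Nv(X_t)\,\dd t.
\]
Since $Nv\ge0$, the strong Markov property yields $v(x)\ge\PP_x(\tau_z<\tau_y\wedge\tau^-)v(z)$. Letting $y\to\infty$ proves \eqref{e.harnack}.
\end{proof}

\begin{remark}
The same argument settles the speeds $c\le0$ for fragmentations. If $c=0$, or if $c<0$ and $f(0+)=1$, the polynomial above tends to $0$ and therefore vanishes. Then $0\le\kappa(2)\widehat v(2)$, because $Nv\le M*v$. Since $\kappa(2)<0$, we get $f=1$ almost everywhere.
\end{remark}

Fix $y>0$ and start the killed process at $x\in[0,y]$. Freeze each particle when it hits $y$, so that it neither moves nor reproduces afterwards. Let $Z_y\le\infty$ be the total number of frozen particles, and set
\[
H_{x,y}(b):=\E_x\big[1-(1-b)^{Z_y}\big],\qquad b\in(0,1].
\]
This function is continuous, nondecreasing and concave, and it is positive if $x>0$. Lines of descent do not jump upwards, so the branching property gives
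\begin{equation}\label{e.flow}
H_{x,z}=H_{x,y}\circ H_{y,z}\qquad\text{for }x\le y\le z.
\end{equation}

\begin{proposition}\label{p.strip}
\leavevmode
\begin{enumerate}
\item[(a)] Almost surely on $\{Z_y=0\}$ we have $\zeta<\infty$.
\item[(b)] If $f$ is a solution with $v(y)>0$, then $v(x)=H_{x,y}(v(y))$ for all $x\in[0,y]$.
\item[(c)] For $b\in(0,1]$, the function $v(x):=H_{x,y}(b)$, extended by $0$ to $x<0$, is continuous on $[0,y]$ and satisfies \eqref{e.weak} on $(0,y)$. If $\sigma>0$, then $v(0)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $B:=\{s_2\ge e^{-y}\}$ has finite measure by \eqref{e.int}. Call an atom with mark in $B$ a \emph{split}. At any other atom, all children of a particle in $[0,y]$ are killed at birth. We cut the trajectories at the splits into \emph{segments}. A segment ends by being frozen, by being killed, or by a split, and a split starts finitely many new segments. Each segment moves as $X$ killed at its first split. This process has exponent $\psi(\theta)-\int_Bs_1^\theta\,\nu(\dd\s)$. Let $A_B$ and $W_B$ be the corresponding distribution and scale function.

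Let $f$ be any measurable $[0,1]$-valued function that equals $1$ on $[-\infty,0)$, and put
\[
Rv(x):=\int_B\Big(1-\prod_{n\ge1}f(x+\ln s_n)\Big)\nu(\dd\s).
\]
For $x\le y$ we have $Rv(x)=Nv(x)+\int_Bv(x+\ln s_1)\,\nu(\dd\s)$, and hence
\begin{equation}\label{e.local}
A*v+Nv=A_B*v+Rv\qquad\text{on }(-\infty,y).
\end{equation}
For a segment started at $x$, let $\Xi:=f(y)$ if it is frozen and $\Xi:=1$ if it is killed. If it splits, let $\Xi$ be the product of the values of $f$ at the starting points of the new segments. Proposition~\ref{p.W} and the compensation formula give
\[
1-\E_x\Xi=\frac{W_B(x)}{W_B(y)}\big(v(y)+(W_B*Rv)(y)\big)-(W_B*Rv)(x).
\]
Consequently,
\begin{equation}\label{e.step}
\E_x\Xi=f(x)\text{ on }[0,y]\quad\Longleftrightarrow\quad v=aW_B-W_B*Rv\text{ on }[0,y]\text{ for some }a\in\R.
\end{equation}

(a) A segment started at $x$ is frozen with probability $W_B(x)/W_B(y)$. Its expected duration is at most $yW_B(x)$, so it splits with probability at most $\nu(B)yW_B(x)$. Thus the probability of a split is at most a constant times the probability of freezing, uniformly in $x$. Reveal the segments one at a time, generation by generation. If there are infinitely many segments, there are infinitely many splits. By L\'evy's conditional Borel--Cantelli lemma, the conditional probabilities of a split then have infinite sum. So do those of freezing, and the same lemma shows that infinitely many segments are frozen. Hence, almost surely,
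\begin{equation}\label{e.finite}
\text{either there are finitely many segments or }Z_y=\infty.
\end{equation}
Since segments have finite duration, (a) follows.

(b) By Lemma~\ref{l.volt} and \eqref{e.local}, $A_B*v+Rv=a\delta$ on $(-\infty,y)$. We convolve with $W_B$, which is supported in $[0,\infty)$, and use continuity to obtain the right-hand side of \eqref{e.step}. For $n\ge0$ multiply the values of $f$ at the starting points of the segments of generation $n$, together with one factor $f(y)$ for each frozen segment of an earlier generation. By \eqref{e.step} these products form a bounded martingale with mean $f(x)$. By \eqref{e.finite} and $f(y)<1$, its limit is $f(y)^{Z_y}$.

(c) We have $v(y)=b$, and branching at the end of the first segment gives $\E_x\Xi=f(x)$. So the right-hand side of \eqref{e.step} holds. It shows that $v$ is continuous with $v(0)=aW_B(0)$. Convolving with $A_B$ and using \eqref{e.local} gives \eqref{e.weak} on $(0,y)$.
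\end{proof}

\section{Classification of one-sided travelling waves}\label{s.class}

We prepare the proof of Theorem~\ref{t.class} with three lemmas. For $z>0$ let $\widetilde Z_z$ be the number of particles frozen at $z$ when the process starts at $0$ and there is no killing barrier. Put
\[
m(z):=\E\widetilde Z_z\in(0,\infty],\qquad H(b):=\E\big[1-(1-b)^{\widetilde Z_1}\big].
\]
Moving the barrier to $-\infty$ and using monotone convergence, we see that $H_{x,x+1}\uparrow H$ as $x\uparrow\infty$. By Dini's theorem the convergence is locally uniform on $(0,1]$. Similarly,
\begin{equation}\label{e.slope}
H_{x,x+z}(b)/b\ \text{ increases to }m(z)\text{ as }x\uparrow\infty\text{ and }b\downarrow0.
\end{equation}
Since $\nu(s_2>0)>0$ and every particle below level $1$ can reach it, $\PP(\widetilde Z_1\ge2)>0$. Therefore
\begin{equation}\label{e.strict}
H(b)/b=\E\sum_{0\le j<\widetilde Z_1}(1-b)^j\ \text{ is strictly decreasing on }(0,1].
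\end{equation}
Define $\theta^*:=\sup\{\theta\in\R:\kappa(\theta)\le0\}$, with $\sup\emptyset:=-\infty$. As $\kappa(\theta)\to\infty$ for $\theta\to\infty$, we have $\theta^*<\infty$.

\begin{lemma}\label{l.mean}
We have $m(z)=e^{-\theta^*z}$ for all $z>0$. If $\theta^*>-\infty$, then $\kappa(\theta^*)=0$.
\end{lemma}

\begin{proof}
Counting frozen particles generation by generation shows that $m$ is the minimal nonnegative solution of
\begin{equation}\label{e.renew}
m(z)=\PP_0(\tau_z<\infty)+\E_0\int_0^{\tau_z}\int m(z-X_t+u)\,M(\dd u)\,\dd t,
\end{equation}
where the time integral stops if $X$ jumps to $-\infty$. Put $I_t:=\E_0\int_0^{\tau_z\wedge t}e^{\theta X_u}\,\dd u$. If $\psi(\theta)<\infty$, Dynkin's formula gives
\begin{equation}\label{e.dynkin}
e^{\theta z}\PP_0(\tau_z\le t)+\E_0\big[e^{\theta X_t};\,t<\tau_z\big]=1+\psi(\theta)I_t.
\end{equation}
If $\kappa(\theta)\le0$, it follows that $e^{\theta z}\PP_0(\tau_z<\infty)+\widehat M(\theta)I_\infty\le1$. This says that $z\mapsto e^{-\theta z}$ is a supersolution of \eqref{e.renew}. Hence
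\begin{equation}\label{e.upper}
\kappa(\theta)\le0\quad\Longrightarrow\quad m(z)\le e^{-\theta z}.
\end{equation}

By the branching property, $m(z+z')=m(z)m(z')$. So either $m\equiv\infty$, in which case $\theta^*=-\infty$ by \eqref{e.upper}, or $m(z)=e^{-\theta z}$ for some real $\theta\ge\theta^*$. In the second case \eqref{e.renew} becomes
\[
1=e^{\theta z}\PP_0(\tau_z<\infty)+\widehat M(\theta)I_\infty.
\]
Both $\widehat M(\theta)$ and $I_\infty$ are positive, so both are finite. Also $\psi(\theta)<\infty$. Otherwise the jumps of $X$ in $(-\infty,-1)$ would form an independent compound Poisson process with infinite exponential moment of order $\theta$. These jumps can only delay $\tau_z$, so we would have $I_\infty=\infty$.

Since $I_\infty<\infty$, the second term of \eqref{e.dynkin} tends to $0$ along some sequence $t\to\infty$. Comparing the limit with the last display gives $\kappa(\theta)I_\infty=0$. Thus $\kappa(\theta)=0$ and $\theta=\theta^*$.
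\end{proof}

\begin{lemma}\label{l.surv}
The function $\varphi$ is a solution, and every solution satisfies $v\le w$. If $m(1)\le1$, then $w\equiv0$. If $m(1)>1$, then $w>0$ on $(0,\infty)$, $w(x)=H_{x,y}(w(y))$ for $0\le x<y$, and $H(w(\infty))=w(\infty)$.
\end{lemma}

\begin{proof}
Apply \eqref{e.upper} with $\theta=r$ to the system in which particles are also killed at rate $k:=\max(\kappa(r),0)$. This shows that, in the original system, some particle reaches $y$ by time $t$ with probability at most $e^{kt-r(y-x)}$. Positions are therefore bounded above on bounded time intervals. Together with Proposition~\ref{p.strip}(a), this shows that $\zeta=\infty$ if and only if $Z_y\ge1$ for all large $y$, almost surely. Hence
\begin{equation}\label{e.w}
w(x)=\lim_{y\to\infty}H_{x,y}(1).
\end{equation}
Lemma~\ref{l.volt} and Proposition~\ref{p.strip}(b) now give $v\le w$ for every solution.

Suppose that $w\not\equiv0$, so that $w(y)>0$ for large $y$. Whenever $w(y)>0$, \eqref{e.flow} and \eqref{e.w} give $w(x)=H_{x,y}(w(y))$ for $x\le y$. Thus $w>0$ on $(0,\infty)$, and $\varphi$ is a solution by Proposition~\ref{p.strip}(c). Taking $y=x+1\to\infty$ gives $H(w(\infty))=w(\infty)$. By \eqref{e.strict} this forces $m(1)>1$.

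Conversely, let $m(1)>1$. By \eqref{e.slope} there are $x,b>0$ with $H_{y,y+1}(b)\ge b$ for all $y\ge x$. Then \eqref{e.flow} gives $H_{x,x+n}(1)\ge b$ for all $n$, and so $w(x)\ge b$.
\end{proof}

The next lemma is the key step. We state it for supersolutions, as it will be used again in Section~\ref{s.conv}.

\begin{lemma}\label{l.dich}
Let $v:(0,\infty)\to(0,1]$ satisfy \eqref{e.harnack}, $v\le w$, and $v(x)\ge H_{x,y}(v(y))$ for $0<x<y$. Then either $v=w$, or $\lim_{x\to\infty}v(x)=0$ and $m(1)<\infty$.
\end{lemma}

\begin{proof}
For $x<y$, concavity and $v(y)\le w(y)$ give
\[
v(x)\ge H_{x,y}(v(y))\ge\frac{v(y)}{w(y)}H_{x,y}(w(y))=\frac{v(y)}{w(y)}\,w(x).
\]
Thus $v/w$ is nonincreasing. Since $w$ is monotone, the limit $v(\infty)$ exists.

Suppose that $v(\infty)>0$. Taking $y=x+1\to\infty$ gives $H(v(\infty))\le v(\infty)$. By \eqref{e.strict} and Lemma~\ref{l.surv}, $v(\infty)\ge w(\infty)$. So the nonincreasing function $v/w\le1$ tends to $1$, and $v=w$.

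If $v(\infty)=0$, then \eqref{e.slope} and \eqref{e.harnack} yield
\[
m(1)\le\liminf_{y\to\infty}\frac{v(y)}{v(y+1)}\le\frac1{\rho(2,1)}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.class}]
We first translate the conditions on $c$ into conditions on $m(1)$. We then classify the solutions, and finally we identify $\varphi(\infty)$.

\underline{Part I.} If $\Phi(-1)\ge0$, then $\kappa(0)\le0$, so $\theta^*\ge0$ for every $c$. Now let $\Phi(-1)<0$, that is, $\kappa(0)>0$. By convexity, the set $\{\kappa\le0\}$ lies on one side of $0$. The function $\kappa(\theta)/|\theta|$ is lower semicontinuous and tends to $\infty$ at $0$. Its lower limit as $|\theta|\to\infty$ is positive, because $\kappa\ge\psi$ and $X$ is not monotone. Its infima over $\theta>0$ and over $\theta<0$ are $c-c_*$ and $c^*-c$, and each is therefore attained if it is nonpositive. Hence $\theta^*\ge0$ exactly if $c\le c_*$, and $-\infty<\theta^*<0$ exactly if $c\ge c^*$. By Lemma~\ref{l.mean}, cases (i), (ii) and (iii) correspond to
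\[
m(1)\le1,\qquad m(1)=\infty,\qquad1<m(1)<\infty.
\]

\underline{Part II.} Lemma~\ref{l.surv} proves (i). It also shows that in the other two cases $\varphi$ is a solution with $\varphi<1$ on $(0,\infty)$. If $f$ is a solution other than $1$ and $\varphi$, then Lemma~\ref{l.dich} applies to $v$, by Lemma~\ref{l.volt} and Proposition~\ref{p.strip}(b). So $m(1)<\infty$, which proves (ii), and $v(x)\to0$. By \eqref{e.slope},
\[
\frac{v(x)}{v(x+z)}=\frac{H_{x,x+z}(v(x+z))}{v(x+z)}\longrightarrow m(z)=e^{-\theta^*z}.
\]

It remains to establish the bijection in (iii). In this case $\E_xZ_y\le m(y-x)<\infty$. So, for $y\ge x_0$, the function $H_{x_0,y}$ is strictly increasing and tends to $0$ at $0$. It is thus a bijection from $(0,1]$ onto $(0,H_{x_0,y}(1)]$, an interval that contains $(0,w(x_0)]$. Given $b\in(0,w(x_0)]$, Proposition~\ref{p.strip}(b) shows that the only candidate for a solution with $v(x_0)=b$ is
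\[
v(x):=H_{x,x_0}(b)\quad(0\le x\le x_0),\qquad v(y):=H_{x_0,y}^{-1}(b)\quad(y\ge x_0).
\]
By \eqref{e.flow}, this function satisfies $v(x)=H_{x,y}(v(y))$ whenever $y\ge x_0$ and $0\le x\le y$. It therefore gives a solution, by Proposition~\ref{p.strip}(c). The value $b=0$ corresponds only to $f\equiv1$ by Lemma~\ref{l.volt}, and $b>w(x_0)$ is impossible by Lemma~\ref{l.surv}.

\underline{Part III.} Let $c>c_*$ and $\ell:=\varphi(\infty)<1$. Test \eqref{e.weak} for $w$ against $\chi(\cdot-x)$, where $\chi$ is a smooth probability density with compact support, and let $x\to\infty$. The generator maps the constant $1$ to $-\nu(s_1=0)$, so dominated convergence gives
\[
\int Nw(x+u)\chi(u)\,\dd u\longrightarrow(1-\ell)\,\nu(s_1=0).
\]
The integrand defining $Nw(x)$ vanishes on $\{s_2=0\}$ and tends to $\ell-\ell^{\#\s}$ on $\{s_2>0\}$. If $\nu(s_2>0)=\infty$, Fatou's lemma forces $\ell=0$. Otherwise dominated convergence gives $\int(\ell^{\#\s}-\ell)\,\nu(\dd\s)=0$. In both cases $\ell=q$.
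\end{proof}

\section{Analytic properties of the travelling waves}

From now on we work in the fragmentation case. Here $s_1<1$ and $s_2\le1-s_1$ hold $\nu$-a.e., and at most $e^x$ factors of the product in \eqref{e.wave} differ from $1$.

\begin{proof}[Proof of Theorem~\ref{t.reg}]
By Proposition~\ref{p.W} and translation, $W(x)/W(x+h)$ is nondecreasing in $x$ for each $h>0$. So $\ln W$ is concave and $W$ is locally Lipschitz on $(0,\infty)$. The function $W*Nv$ is also locally Lipschitz, since $W$ is monotone and $Nv$ is locally bounded. By \eqref{e.volt}, $f$ is locally Lipschitz on $(0,\infty)$.

Let $x$ range over a compact subset of $(0,\infty)$. If $1-s_1$ is small, then only the first factor of the product in \eqref{e.wave} can differ from $1$. So the integrand of $Lf(x)$ is bounded in absolute value by a constant times $1-s_1$. The function $f$ is right-continuous on $\R$ and can jump only at $0$. By dominated convergence, $Lf$ is right-continuous with left limits on $(0,\infty)$. By Fubini's theorem, \eqref{e.weak} now says that $cf'=-Lf$ almost everywhere. Hence $cf'_+(x)=-Lf(x)$ and $cf'_-(x)=-Lf(x-)$ for every $x>0$. If $j_x(\s)$ denotes the number of terms of $\s$ equal to $e^{-x}$, we obtain
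\begin{equation}\label{e.jump}
c\big(f'_+(x)-f'_-(x)\big)=\int\big(1-f(0)^{j_x(\s)}\big)\prod_{n:\,s_n>e^{-x}}f(x+\ln s_n)\,\nu(\dd\s).
\end{equation}

Since $W(0)>0$, Lemma~\ref{l.volt} and Proposition~\ref{p.strip}(b) give $f<1$ on $[0,\infty)$. To see that $f>0$ it suffices to consider $\varphi\le f$. Suppose that $\varphi$ has a least zero $x_0$, so that it vanishes on $[x_0,\infty)$. Choose $h>0$ with $\nu(s_1<e^{-h})>0$. Then $L\varphi(x_0+h)>0$ while $\varphi'_+(x_0+h)=0$, a contradiction.

Thus the right-hand side of \eqref{e.jump} vanishes exactly when \eqref{e.atom} holds. If this is so for all $x>0$, then $f'=-Lf/c$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tail}]
Put $G(y):=-\ln\varphi(\ln y)$. By Theorem~\ref{t.reg}, $G$ is finite, nondecreasing, zero on $[0,1)$ and positive on $[1,\infty)$. We bound $G$ from below by a comparison argument and from above by renewal theory.

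\underline{Part I.} We show that $G(y)\ge\alpha y^\beta$ on $[1,\infty)$ for some $\alpha>0$. This is clear if $\beta=0$, so let $\beta>0$. Then $\sum_ns_n^\beta\ge1$ $\nu$-a.e. In particular $s_1^\beta\ge1/n_0$, and $w(\infty)=1$ by Theorem~\ref{t.class}.

For $\alpha\in(0,1]$ set $F(x):=\exp(-\alpha e^{\beta x})$ for $x\ge0$ and $F(x):=1$ for $x<0$. Then $LF(x)=F(x)\int(e^{D}-1)\,\dd\nu$, where
\[
D:=\alpha e^{\beta x}\Big(1-\sum_{n:\,s_n\ge e^{-x}}s_n^\beta\Big)\le\alpha\sum_{n:\,s_n<e^{-x}}(e^xs_n)^\beta\le\alpha n_0.
\]
If $e^{\beta x}\ge n_0$, then $s_1\ge e^{-x}$, and so also $D\le\alpha e^{\beta x}(1-s_1)$. For such $x$,
\[
\frac{cF'(x)+LF(x)}{\alpha e^{\beta x}F(x)}\le-c\beta+e^{n_0}\int\min\big(n_0e^{-\beta x},1-s_1\big)\,\nu(\dd\s).
\]
By dominated convergence this is negative for all $x\ge x_0$, where $x_0>0$ does not depend on $\alpha$. Choose $\alpha$ so small that $F(x_0)\ge\varphi(0)$. Then $F\ge\varphi$ on $[0,x_0]$.

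Suppose that $\Lambda:=\sup_{x\ge0}(1-F(x))/w(x)>1$. The ratio is continuous and tends to $1$, so the supremum is attained at some $x_1>x_0$. Then $w\ge(1-F)/\Lambda$ everywhere, with equality at $x_1$. This gives $-\varphi'_+(x_1)\ge-F'(x_1)/\Lambda$. It also gives $-L\varphi(x_1)\ge-LF(x_1)/\Lambda$, because $t\mapsto1-\prod_n(1-ta_n)$ is concave on $[0,1]$ for $a_n\in[0,1]$. Therefore
\[
0=-(c\varphi'_++L\varphi)(x_1)\ge-\Lambda^{-1}(cF'+LF)(x_1)>0,
\]
which is absurd. Hence $\varphi\le F$.

\underline{Part II.} Let $b,\varepsilon>0$ be such that
\[
E:=\Big\{\s:s_1\le1-\varepsilon,\ \sum_ns_n^b\le1\Big\}
\]
has positive measure. This measure is finite, and we write $\nu_E$ for $\nu$ conditioned on $E$. Below, $C$ denotes constants that do not depend on $x$ or $y$.

Start the process at $\ln y$ with $y\ge1$. Until time $t_y:=c^{-1}\ln(1+1/y)$ all positions are at most $\ln(y+1)$. The set $E':=E\cup\{s_2\ge1/(y+1)\}$ has measure at most $Cy$. So, with probability at least $1/(Cy)$, the first atom of the initial particle with mark in $E'$ occurs before $t_y$ and has its mark in $E$. On this event all earlier children are killed at birth, and the mark has law $\nu_E$. As $\varphi$ is nonincreasing,
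\[
e^{-G(y)}\ge\frac1{Cy}\int\exp\Big(-\sum_nG\big((y+1)s_n\big)\Big)\nu_E(\dd\s).
\]
By Jensen's inequality,
\begin{equation}\label{e.sub}
G(y)\le\ln(Cy)+\int\sum_nG\big((y+1)s_n\big)\,\nu_E(\dd\s).
\end{equation}

Set $k(x):=e^{-bx}G(e^x+1/\varepsilon)$ for $x\ge0$ and $k(x):=0$ for $x<0$. Let $\eta$ be the measure obtained by placing mass $s_n^b$ at $-\ln s_n$ for each $s_n>0$ and averaging over $\nu_E$. It has total mass at most $1$, and its support is bounded away from $0$. We apply \eqref{e.sub} with $y=e^x+1/\varepsilon$. On $E$ we have $(y+1)s_n\le e^xs_n+1/\varepsilon$. The terms with $e^xs_n<1$ contribute at most $n_0G(1+1/\varepsilon)$. Hence
\[
z(x):=k(x)-(k*\eta)(x)\le C(1+x)e^{-bx},\qquad x\ge0.
\]
On the other hand,
\[
\int_0^Tz(x)\,\dd x=\int_0^Tk(x)\big(1-\eta([0,T-x])\big)\,\dd x\ge0\qquad\text{for all }T>0.
\]
These two bounds show that $z$ is integrable. With $U:=\sum_{j\ge0}\eta^{*j}$ we have $k=U*z$, and so, for $h>0$,
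\[
\int_x^{x+h}k(u)\,\dd u=\int_0^\infty z(u)\,U\big((x-u,x-u+h]\big)\,\dd u.
\]
If $\eta$ is arithmetic, let $h$ be its span. Otherwise let $h$ be arbitrary. The function $t\mapsto U((t,t+h])$ is bounded and converges as $t\to\infty$. This is Blackwell's theorem \cite[Section XI.1]{Fe} if $\eta$ has mass $1$, and it is obvious if the mass is smaller. So $\int_x^{x+h}k(u)\,\dd u$ has a finite limit. Since $e^{bx}k(x)$ is nondecreasing, we conclude that
\begin{equation}\label{e.osc}
\limsup_{y\to\infty}y^{-b}G(y)\le e^{2bh}\liminf_{y\to\infty}y^{-b}G(y)<\infty.
\end{equation}

\underline{Part III.} For every $b>\beta$, Part II applies with $\varepsilon$ small. Together with Part I, this proves the first assertion. If $\nu$ is conservative, then $\beta=1$ and Part II applies with $b=1$ and all small $\varepsilon$, which gives the two-sided bound. As $\varepsilon\downarrow0$, the sets $E$ increase to a set of full measure. If $\nu$ is non-lattice, then either $\eta$ is eventually non-arithmetic or its span tends to $0$. In both cases \eqref{e.osc} holds with arbitrarily small $h$, so $G(y)/y$ converges.
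\end{proof}

\section{Convergence to the travelling wave}\label{s.conv}

\begin{proof}[Proof of Theorem~\ref{t.conv}]
Let $f\not\equiv1$ be a solution and let $y>x+ct$. No particle reaches $y$ by time $t$. Applying the Markov property at time $t$ to $f(x)=\E_xf(y)^{Z_y}$ gives $f(x)=u_f(t,x)$. With Theorem~\ref{t.class}(iii), this settles the case $c\ge c^*$.

Put $V:=1-u_g$. Since $V(t,x)\le\PP_x(\zeta\ge t)$, we have $\limsup_{t\to\infty}V(t,x)\le w(x)$. This settles the case $c\le c_*$. From now on let $c_*<c<c^*$, so that $m(1)=\infty$, and set $\underline v(x):=\liminf_{t\to\infty}V(t,x)$.

\underline{Part I.} Let $T_i$ be the times at which particles are frozen at $y$. By the branching property,
\[
V(t,x)\ge\E_x\Big[1-\prod_{i:\,T_i\le t}\big(1-V(t-T_i,y)\big)\Big].
\]
Fatou's lemma gives $\underline v(x)\ge H_{x,y}(\underline v(y))$ whenever $x<y$ and $\underline v(y)>0$. Following only the initial particle until $\tau_z$, we see in the same way that $\underline v$ satisfies \eqref{e.harnack}. So if $\underline v(y)>0$ for one $y>0$, then Lemma~\ref{l.dich} yields $\underline v=w$ on $(0,\infty)$. In that case also $\underline v(0)\ge H_{0,1}(w(1))=w(0)$. It remains to find such a $y$.

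\underline{Part II.} Start at $y\ge2$ and follow the initial particle until it hits $y-1$. From then on, freeze this particle and its new descendants when they hit $y$. The expected number of these returns is at least $\rho(2,1)\E_{y-1}Z_y$, which tends to $\infty$ as $y\to\infty$. Every return takes time at least $1/c$. Fix $y$ and $T$ such that the number $Y$ of returns during $[1/c,T]$ has mean greater than $1$. Then $\E[1-(1-\varepsilon)^Y]\ge\varepsilon$ for all small $\varepsilon>0$. By the branching property,
\[
V(\cdot,y)\ge\varepsilon\text{ on }[t-T,t-1/c]\quad\Longrightarrow\quad V(t,y)\ge\varepsilon\qquad(t\ge T).
\]
By induction, $\underline v(y)>0$ as soon as $V(\cdot,y)$ is bounded away from $0$ on one closed interval of length $T$.

\underline{Part III.} Let $I\subset(0,\infty)$ be an open interval with $\sup_Ig<1$. Let $\Gamma\subset(0,\infty)$ be the support of the intensity measure under $\nu$ of the finite points $-\ln s_n$, $n\ge1$. As $\nu$ is non-lattice, the finite sums of elements of $\Gamma$ meet every interval of a given length that lies far enough to the right \cite[Section V.4a]{Fe}. So for every large $t$ there are $\gamma_1,\dots,\gamma_j\in\Gamma$ with $y+ct-\sum_i\gamma_i\in I$.

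For $h>0$ small, there is with positive probability a line of descent that makes $j$ jumps within $h$ of $-\gamma_1,\dots,-\gamma_j$ during $(t-2h,t-h)$, and whose other jumps up to time $t+h$ have total size less than $h$. Here we use that a subordinator without drift stays below $h$ for any given time with positive probability. If $h$ is small enough, this line stays positive and lies in $I$ throughout $[t-h,t+h]$. Hence $V(\cdot,y)$ is bounded away from $0$ near every large $t$. By compactness, the same holds on a closed interval of length $T$.
\end{proof}

\end{document}
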